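\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\pr}{\poly_{\cF,r}}

\title[The sharp Yomdin--Gromov lemma]{A short proof of the sharp cylindrical Yomdin--Gromov lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novikov and Zack proved that, in a sharply o-minimal structure with sharp cylindrical decomposition, any finite collection of bounded definable functions has a cylindrical $C^r$-parametrization of polynomial size. We give a short proof of their theorem. The main observation is that all derivatives of a function along a one-dimensional fiber are governed by their values on a bounded number of definable sections, and that the same sections work after every reparametrization of the base. The variables can therefore be treated one at a time, each of them once. No forts, family versions or induction on the first unbounded derivative are needed.
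\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Algebraic Lemma}
Throughout, $I=(0,1)$, the cube $I^0$ is a point, $\pi_k$ is the projection to the first $k$ coordinates, and $r\geq1$ is an integer. ``Definable'' refers to a fixed o-minimal expansion of the real field. We write $O_a(1)$ for a quantity bounded in terms of $a$, and $\poly_a(b)$ for a quantity bounded by a polynomial in $b$ that depends only on $a$ and on the structure.

\begin{defn}
A \emph{basic cell} is a product of copies of $I$ and $\{0\}$. Derivatives on a basic cell are taken along the factors $I$. For a $C^r$ function $f$ on a basic cell or on an open set, put
\[
\|f\|_r=\max_{|\alpha|\leq r}\ \sup\frac{|\partial^\alpha f|}{\alpha!}.
\]
An \emph{$r$-function} is a $C^r$ function with $\|f\|_r\leq1$. An \emph{$r$-map} is a map whose coordinates are $r$-functions.
\end{defn}

The Algebraic Lemma is due to Yomdin \cite{Yomdin} and Gromov \cite{Gromov} for semialgebraic sets, and to Pila and Wilkie in the following generality.

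\begin{thm}[\cite{PW}]
A definable set $X\subset I^\ell$ of dimension $\mu$ is the union of the images of finitely many definable $r$-maps $I^\mu\to X$. Their number is bounded when $X$ varies in a definable family.
\end{thm}

Other proofs are given in \cite{Burguet} for semialgebraic sets and in \cite{KPV,BN,BvdD} in general. The proof of Binyamini and Novikov \cite{BN} was made quantitative for restricted Pfaffian sets in \cite{BJST}. Novikov and Zack \cite{NZ} then obtained a stronger theorem, which is the subject of this paper. In it the maps fit together cylindrically, and many functions are parametrized at once at polynomial cost. We recall the definitions needed to state it.

\subsection{Cylindrical decompositions and parametrizations}
The only cell in $I^0$ is $I^0$. A \emph{cell} in $I^{n+1}$ is either a \emph{graph} $\{(x,a(x)):x\in X\}$ or a \emph{band} $\{(x,y):x\in X,\ a(x)<y<b(x)\}$, where $X\subset I^n$ is a cell and $a<b$ are continuous definable functions on $X$. A \emph{cylindrical decomposition} of $I^{n+1}$ is a finite partition into cells whose projections form a cylindrical decomposition of $I^n$. It is \emph{compatible} with a set if that set is a union of cells. It \emph{refines} another decomposition if it is compatible with all cells of the latter.

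\begin{defn}[\cite{BN,NZ}]
Let $C\subset\R^\ell$ be a basic cell. A continuous map $\phi:C\to\R^\ell$ is \emph{cellular} if each coordinate $\phi_k$ depends only on $t_1,\dots,t_k$ and is strictly increasing in $t_k$.

A \emph{cylindrical parametrization} of $I^\ell$ consists of a cylindrical decomposition and, for each of its cells, a definable cellular map from a basic cell onto that cell, called its \emph{chart}. We require that whenever two cells have the same projection to $I^k$, their charts have the same first $k$ coordinates. It is a \emph{cylindrical $r$-parametrization} if all charts are $r$-maps.
\end{defn}

\subsection{Sharp structures}
In a \emph{sharply o-minimal} structure \cite{BNZ}, the definable sets are filtered by two integers, the \emph{format} $\cF$ and the \emph{degree} $D$. The format and degree of a map are those of its graph. We use only the following immediate consequence of the axioms; see \cite[Section 1]{BNZ}.
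\begin{itemize}
\item[(FO)] The format of a set is at least its ambient dimension. Suppose a set is defined by a first-order formula of length at most $L$, using sets of format $\cF$ and degree $D$ and real polynomials of degree at most $L$. Then it has format $O_{\cF,L}(1)$ and degree $\poly_{\cF,L}(D)$.
\end{itemize}
As in \cite{NZ}, we work in a sharply o-minimal structure that has \emph{sharp cylindrical decomposition}:
\begin{itemize}
\item[(\#CD)] Given $s$ subsets of $I^\ell$ of format $\cF$ and degree $D$, there is a compatible cylindrical decomposition of $I^\ell$ into $\poly_\cF(D,s)$ cells of format $O_\cF(1)$ and degree $\poly_\cF(D)$.
\end{itemize}

When the data of a statement have format $\cF$ and degree $D$, we call a set or a map \emph{controlled} if it has format $O_{\cF,r}(1)$ and degree $\pr(D)$. These bounds must not depend on the number of given sets and functions. By (FO), anything defined from controlled objects by a formula of length $O_{\cF,r}(1)$ is controlled. This covers compositions, inverses, limits, indicator functions, derivatives of order at most $r+1$, and the corresponding loci of smoothness.

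\subsection{The Main Result}

\begin{thm}[{\cite[Theorem 1.19]{NZ}}]\label{thm:main}
Let $\Phi$ be a cylindrical decomposition of $I^\ell$ into $N$ cells of format $\cF$ and degree $D$. Let $J$ be a finite set, and for $Z\in\Phi$ and $j\in J$ let $f_{Z,j}:Z\to I$ have format $\cF$ and degree $D$.

Then $\Phi$ has a refinement with $\pr(D,N,|J|)$ cells that admits a cylindrical $r$-parametrization with the following properties. Every chart $\phi$ has format $O_{\cF,r}(1)$ and degree $\pr(D)$. If the image of $\phi$ lies in $Z\in\Phi$, then $f_{Z,j}\circ\phi$ is an $r$-function for all $j\in J$.
\end{thm}

This is the statement $F^*_\ell$ of \cite{NZ}, and the case $J=\emptyset$ is their $S^*_\ell$. Their version with parameters follows from it; see Section~\ref{sec:families}.

\begin{rem}
If formats and degrees are ignored and (\#CD) is replaced by ordinary cell decomposition, our argument proves the qualitative statement \cite[Theorem 1.18]{NZ} in any o-minimal expansion of the real field. As in \cite{NZ}, nothing is claimed about the growth of the bounds with $r$. For the special class of analytically generated structures, Carmon \cite{Carmon} proves an Algebraic Lemma that is also polynomial in $r$, using complex cells.
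\end{rem}

\subsection{Relation to earlier proofs}
Following Gromov, the proofs in \cite{BN,NZ} first parametrize $x_2,\dots,x_\ell$, treating $x_1$ as a parameter. They then bound the remaining derivatives one by one. For each derivative they choose a curve on which it is nearly maximal and reparametrize $x_1$ again. This needs a family version of the theorem as an inductive hypothesis, and an inner induction on multi-indices. In \cite{NZ}, the theory of forts keeps the successive reparametrizations cylindrical.

We make all choices before the base is reparametrized. Suppose that $g(x,y)$ has bounded derivatives in the single variable $y$. For each $x$ we choose points $y=\gamma_i(x)$ at which the $r$-jets of $g$ span a parallelepiped of maximal volume. Every other jet on the fiber is a combination of these jets with coefficients in $[-1,1]$. A substitution $x=\phi(t)$ acts on all jets of the fiber by the same linear map, so it preserves these relations. It is therefore enough to bound the jets along the sections $\gamma_i$, and this is a problem about functions of $x$ alone. One application of the inductive hypothesis solves it for all functions and all derivatives together. Since there is only one parametrization of the base, the result is automatically cylindrical.

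Several ingredients are known. Testing a derivative on a section where it is nearly maximal goes back to \cite{Gromov,PW}; see also \cite{KPV} and the ``detectors'' of Paw{\l}ucki \cite{Pawlucki}. The maximal volume argument (Lemma~\ref{lem:span}) is Auerbach's, and the resulting bases are also called barycentric spanners \cite{AK}. Lemma~\ref{lem:smooth} is a $C^r$ analogue of \cite[Chapter 6, (2.4)]{vdD}, and a more general result of this kind is in \cite{FK}. The one-variable estimate \eqref{eq:growth} is the classical one of Yomdin and Gromov. Using a single flat substitution in place of repeated squaring is in the spirit of \cite{CPW,KPV,Pawlucki}, and inverting the steepest of the given functions is taken from \cite[Section 4]{NZ}. All of these are proved below in the form we need. What appears to be new is the use of maximal volume on jets (Proposition~\ref{prop:base}) and the induction that it permits.

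\subsection{Structure of this paper}
Section~\ref{sec:prelim} lists the textbook facts we use and reduces Theorem~\ref{thm:main} to a statement $P_\ell$ about functions on a cube. Section~\ref{sec:sections} constructs the sections $\gamma_i$. Section~\ref{sec:fiber} bounds the derivatives in the last variable. Section~\ref{sec:step} combines the two to prove $P_n\to P_{n+1}$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Facts from o-minimality}
A \emph{box} is a nonempty product of open intervals. For the first two facts, see \cite[Chapters 3 and 7]{vdD}.
\begin{itemize}
\item[(a)] For every $m$, a definable function on an interval is $C^m$ and weakly monotone on each interval of the complement of some finite set.
\item[(b)] For every $m$, the domain of a definable function has a cylindrical decomposition into cells defined by $C^m$ functions (unbounded bands allowed), on each of which the function is $C^m$. In particular, a definable function on a box is $C^m$ on a smaller box.
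\item[(c)] If countably many definable sets cover a box, then one of them contains a box.
\end{itemize}
Fact (c) is Baire's theorem, since a definable set with empty interior is nowhere dense.

\subsection{Linear subdivision}
Let $K$ be a positive integer. Cut $I$ into $K$ open intervals of equal length and $K-1$ points. This cuts a basic cell $C\subset\R^\ell$ into at most $(2K)^\ell$ pieces. Each piece is the image of a basic cell under a map $A(t)=a+t/K$, and composing with $A$ divides all derivatives of positive order by at least $K$.

\begin{lem}\label{lem:subdiv}
If every chart $\phi$ of a cylindrical parametrization is replaced by all the maps $\phi\circ A$, the result is a cylindrical parametrization.
\end{lem}

\begin{proof}
The inverses of a jointly continuous family of strictly increasing functions are jointly continuous. By induction on $k$, the map $(\phi_1,\dots,\phi_k)$ is therefore a homeomorphism from $\pi_k(C)$ onto $\pi_k(\phi(C))$. It takes each wall $\{t_k=i/K\}$ to the graph of a continuous function, so the images of the pieces are cells.

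Suppose two new cells have intersecting projections to $I^k$. Then the old charts have the same first $k$ coordinates. By injectivity the two pieces have the same projection to $\R^k$, so the new charts also have the same first $k$ coordinates.
\end{proof}

\subsection{The main result reformulated}

\begin{thm}\label{thm:P}
The following holds for every $\ell\geq0$.

\smallskip\noindent
$P_\ell$: Let $f_1,\dots,f_s:I^\ell\to[-1,1]$, $s\geq1$, have format $\cF$ and degree $D$. Then $I^\ell$ has a cylindrical $r$-parametrization by $\pr(D,s)$ controlled charts $\phi$ such that all $f_j\circ\phi$ are $r$-functions.
\end{thm}

Sets are handled through their indicator functions. If $1_Z\circ\phi$ is continuous on a basic cell, then it is constant, so the image of $\phi$ either lies in $Z$ or is disjoint from $Z$. Thus Theorem~\ref{thm:main} is $P_\ell$ applied to the $N(1+|J|)$ functions $1_Z$ and $f_{Z,j}$, the latter extended by zero.

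\section{Spanning sections}\label{sec:sections}

We begin with two lemmas in which formats and degrees play no role.

\begin{lem}\label{lem:span}
Let $v:[0,1]\to\R^M$ be continuous. Call $(y_1,\dots,y_M)\in[0,1]^M$ \emph{spanning} if every value of $v$ is a linear combination of $v(y_1),\dots,v(y_M)$ with coefficients in $[-1,1]$. Then the set of spanning tuples is nonempty and compact.
\end{lem}

\begin{proof}
The set is closed because $v$ is continuous and $[-1,1]^M$ is compact. Let $E$ be the linear span of the values of $v$, and $d=\dim E$. If $d=0$, every tuple is spanning. Otherwise choose $y_1,\dots,y_d$ to maximize $|\det(v(y_1),\dots,v(y_d))|$, computed in a basis of $E$. The maximum is positive, and by Cramer's rule every $v(y)$ has coordinates in $[-1,1]$ in the basis $v(y_1),\dots,v(y_d)$. Choose the remaining $y_i$ arbitrarily.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $V\subset\R^n$ be a box and let $g:V\times\R\to\R$ be definable. If $g(x,\cdot)$ is $C^r$ for every $x$, then $g$ is $C^r$ on $V'\times\R$ for some box $V'\subset V$.
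\end{lem}

\begin{proof}
We shrink $V$ finitely many times. By (b), we may assume that $g$ is $C^r$ off the graphs of $C^r$ functions $a_1<\dots<a_q$ on $V$. We treat these graphs one at a time. Replacing $g$ by $g(x,a_i(x)+y)$ and shrinking $V$, we may assume that the graph is $\{y=0\}$ and that $g$ is $C^r$ for $0<|y|<\delta$. Shrink $V$ so that the functions $\partial_y^kg(x,0)$, $k\leq r$, are $C^r$, and subtract $\sum_{k\leq r}\partial_y^kg(x,0)y^k/k!$ from $g$. Now each $h=\partial_y^kg$, $k\leq r$, vanishes on $\{y=0\}$ and satisfies
\begin{equation}\label{eq:limit}
\lim_{y\to0}h(x,y)=0\qquad\text{for all }x\in V.
\end{equation}
We claim that, after shrinking $V$, this holds locally uniformly in $x$ for every partial derivative $h$ of $g$ of order at most $r$. We consider $y>0$; the other side is the same.

Suppose that $h$ has order less than $r$ and satisfies \eqref{eq:limit}. If $\partial_{x_i}h(x,y)$ does not tend to $0$ for some $x$, then by (a) there is an integer $m>1/\delta$ such that
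\[
|\partial_{x_i}h(x,y)|>1/m\qquad\text{for }0<y<1/m.
\]
No single $m$ works for all $x$ in a box. Otherwise the mean value theorem would give $|h(x+\varepsilon e_i,y)-h(x,y)|>\varepsilon/m$ for some fixed $x$ and $\varepsilon>0$ and all small $y$, contradicting \eqref{eq:limit}. So by (c), $\partial_{x_i}h$ satisfies \eqref{eq:limit} on a smaller box. Repeating this gives \eqref{eq:limit} for all $h$. By (a) and (c), we may shrink $V$ and $\delta$ so that every $|h(x,\cdot)|$ is monotone on $(0,\delta)$. Dini's theorem now gives the claim.

Thus every $h$, extended by zero to $\{y=0\}$, is continuous. If $h$ has order less than $r$, its first partial derivatives exist and vanish on $\{y=0\}$. This is clear in the directions $x_i$, and follows from the mean value theorem in the direction $y$. Hence $g$ is $C^r$ near $\{y=0\}$.
\end{proof}

The next proposition is the key step. It replaces a function of $n+1$ variables, with bounded derivatives in the last one, by functions of $n$ variables.

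\begin{prop}\label{prop:base}
Let $X\subset I^n$, and let $g:X\times\R\to\R$ have format $\cF$ and degree $D$. Suppose that $g(x,\cdot)$ is an $r$-function for every $x\in X$. Then there is a set $H$ of $\pr(D)$ controlled functions $I^n\to[-1,1]$ with the following property.

Let $C$ be a basic cell, and let $\phi:C\to X$ be a $C^r$ map such that $h\circ\phi$ is an $r$-function for all $h\in H$. Then
\[
G(t,y)=g(\phi(t),y)
\]
is $C^r$ on $C\times\R$, and its derivatives of order at most $r$ are $O_{n,r}(1)$ on $C\times[0,1]$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ take $H=\emptyset$. Let $n\geq1$, and let $U$ be the union of all boxes $V\subset X$ such that $g$ is $C^r$ on $V\times\R$. This set is open and controlled. By Lemma~\ref{lem:smooth}, $X\setminus U$ has empty interior.

\smallskip\noindent\emph{Reduction to $\phi(C)\subset U$.}
By (\#CD), $X\setminus U$ is a union of $\pr(D)$ controlled cells $Y$, none of them open. On each $Y$ some coordinate is a function of the preceding ones. Let $\rho:I^n\to I^{n-1}$ forget that coordinate, and write $g(x,y)=g_Y(\rho(x),y)$ for $x\in Y$. The inductive hypothesis gives a set $H_Y$ for the controlled function $g_Y$ on $\rho(Y)\times\R$. Put $1_Y$ and all $h\circ\rho$, $h\in H_Y$, into $H$. If $\phi(C)$ meets some $Y$, then it lies in $Y$, and the inductive hypothesis applies to $\rho\circ\phi$. It remains to treat the case $\phi(C)\subset U$, in which $G$ is clearly $C^r$.

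\smallskip\noindent\emph{Choice of the sections.}
For $x\in U$, let $Jg(x,y)\in\R^M$ be the vector of all partial derivatives of $g$ of order at most $r$, in all $n+1$ variables. Here $M=O_{n,r}(1)$. By Lemma~\ref{lem:span}, the map $Jg(x,\cdot)$ on $[0,1]$ has a lexicographically least spanning tuple $(\gamma_1(x),\dots,\gamma_M(x))$. Add to $H$ the functions
\[
\gamma_i(x)\quad\text{and}\quad h_{ik}(x)=\frac1{k!}(\partial_y^kg)(x,\gamma_i(x)),
\qquad 1\leq i\leq M,\quad 0\leq k\leq r,
\]
extended by zero outside $U$. They are controlled by (FO). They take values in $[-1,1]$ because $g(x,\cdot)$ is an $r$-function.

\smallskip\noindent\emph{The bound on the sections.}
Put $\eta_i=\gamma_i\circ\phi$, which is an $r$-function by assumption. The function $G_i(t,z)=G(t,\eta_i(t)+z)$ is $C^r$, and $\partial_z^kG_i(t,0)=k!\,h_{ik}(\phi(t))$. Differentiating in $t$ gives
\[
\partial_t^\beta\partial_z^kG_i(t,0)=k!\,\partial^\beta(h_{ik}\circ\phi)(t)=O_r(1),
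\qquad|\beta|+k\leq r.
\]
Let $JG$ be the vector of all partial derivatives of $G$ of order at most $r$. Since $G(t,y)=G_i(t,y-\eta_i(t))$ and $\|\eta_i\|_r\leq1$, the chain rule shows that every entry of $JG(t,\eta_i(t))$ is $O_r(1)$.

\smallskip\noindent\emph{The bound everywhere.}
By the chain rule, $JG(t,y)=L_t\,Jg(\phi(t),y)$, where the matrix $L_t$ is built from the derivatives of $\phi$ at $t$ and does not depend on $y$. Given $(t,y)\in C\times[0,1]$, the spanning property lets us write
\[
Jg(\phi(t),y)=\sum_{i=1}^Mc_i\,Jg(\phi(t),\eta_i(t)),\qquad|c_i|\leq1.
\]
Applying $L_t$ gives $JG(t,y)=\sum_ic_i\,JG(t,\eta_i(t))$, whose entries are $O_{n,r}(1)$.
\end{proof}

\section{The fiberwise step}\label{sec:fiber}

Let $p(y)=c\int_0^yv^r(1-v)^r\,dv$, with $c$ chosen so that $p(1)=1$. This polynomial is an increasing bijection of $I$, and $p(1-y)=1-p(y)$.

\begin{lem}\label{lem:flat}
Let $w:I\to[-1,1]$ be $C^{r+1}$ with $|w'|\leq2$. Suppose that each of $w'',\dots,w^{(r+1)}$ is everywhere $\geq0$ or everywhere $\leq0$. Then $w\circ p$, continued by constants on both sides of $I$, is a $C^r$ function on $\R$ with $\|w\circ p\|_r=O_r(1)$.
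\end{lem}

\begin{proof}
For $z\in I$ put $\delta=\min(z,1-z)$. We first show that
\begin{equation}\label{eq:growth}
|w^{(k)}(z)|=O_r(\delta^{1-k}),\qquad1\leq k\leq r.
\end{equation}
The case $k=1$ is assumed. For $k\geq2$, the function $w^{(k)}$ is monotone and of one sign. So $|w^{(k)}|\geq|w^{(k)}(z)|$ on one of the intervals $[z-\delta/2,z]$ and $[z,z+\delta/2]$. Integrating over that interval and using \eqref{eq:growth} for $k-1$ at its endpoints gives $\frac\delta2|w^{(k)}(z)|=O_r(\delta^{2-k})$, as required.

Let $0<y\leq1/2$. Then $p(y)\leq1/2$, the ratio $p(y)/y^{r+1}$ is bounded below by a positive constant, and $p^{(i)}(y)=O_r(y^{r+1-i})$ for $i\leq r$. For $1\leq m\leq r$, the derivative $(w\circ p)^{(m)}(y)$ is a sum of $O_r(1)$ terms
\[
w^{(k)}(p(y))\,p^{(m_1)}(y)\cdots p^{(m_k)}(y),\qquad m_1+\dots+m_k=m,\quad m_i\geq1.
\]
By \eqref{eq:growth}, each term is $O_r(y^{(r+1)(1-k)}\,y^{(r+1)k-m})=O_r(y^{r+1-m})$. The case $y\geq1/2$ is symmetric. So the derivatives of $w\circ p$ of orders $1,\dots,r$ are $O_r(1)$ and tend to $0$ at both ends of $I$, which proves the lemma.
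\end{proof}

For a cell $B\subset I^{n+1}$, let $B_x\subset I$ be its fiber over $x\in\pi_n(B)$. Put $T_B=\{0\}$ if $B$ is a graph and $T_B=I$ if $B$ is a band. The following proposition asserts no regularity in $x$.

\begin{prop}\label{prop:fiber}
Let $f_1,\dots,f_s:I^n\times I\to[-1,1]$ have format $\cF$ and degree $D$, and put $f_0(x,y)=y$. There are a cylindrical decomposition $\Psi$ of $I^{n+1}$ into $\pr(D,s)$ controlled cells, and controlled functions
\[
g_{B,j}:\pi_n(B)\times\R\to\R,\qquad B\in\Psi,\quad0\leq j\leq s,
\]
such that for every $x\in\pi_n(B)$:
\begin{enumerate}
\item $g_{B,j}(x,\cdot)$ is $C^r$, with $\|g_{B,j}(x,\cdot)\|_r=O_r(1)$;
\item $g_{B,0}(x,\cdot)$ restricts to an increasing bijection $T_B\to B_x$;
\item $g_{B,j}(x,y)=f_j(x,g_{B,0}(x,y))$ for $y\in T_B$.
\end{enumerate}
\end{prop}

\begin{proof}
A prime denotes differentiation in the last variable. For $0\leq i,j\leq s$, define the successive derivatives of $f_j$ with respect to $f_i$ by
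\[
f_{i,j,0}=f_j,\qquad f_{i,j,k+1}=f_{i,j,k}'/f_i',
\]
wherever these expressions make sense. Let $\Psi$ be given by (\#CD) for the $O_r(s^2)$ sets
\[
\{(x,y):f_j(x,\cdot)\text{ is }C^{r+1}\text{ near }y\},\qquad
\{|f_j'|\leq|f_i'|\},\qquad\{f_{i,j,k}\geq0\},
\]
where $k\leq r+1$. Each set involves at most two of the given functions, so it is controlled.

If $B\in\Psi$ is the graph of a function $a$, put $g_{B,j}(x,y)=f_j(x,a(x))$.

Now let $B$ be a band. By (a) it meets every set of the first kind, so all $f_j(x,\cdot)$ are $C^{r+1}$ on $B_x$. Choose $i$ to maximize $|f_i'|$ at one point of $B$. By compatibility, $|f_i'|\geq|f_j'|$ on all of $B$ for every $j$. In particular $|f_i'|\geq|f_0'|=1$.

Fix $x\in\pi_n(B)$. Let $u$ and $u+\Delta$ be the limits of the strictly monotone function $f_i(x,\cdot)$ at the left and right ends of $B_x$, so that $0<|\Delta|\leq2$. The equation
\[
f_i(x,\chi(z))=u+\Delta z
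\]
defines an increasing $C^{r+1}$ bijection $\chi:I\to B_x$, with $\chi'=\Delta/f_i'(x,\chi)$. The functions $w_j(z)=f_j(x,\chi(z))$ therefore satisfy
\[
w_j^{(k)}(z)=\Delta^kf_{i,j,k}(x,\chi(z)),\qquad k\leq r+1.
\]
Hence $|w_j'|\leq2$, and by compatibility none of these derivatives changes sign.

Let $g_{B,j}(x,\cdot)$ be $w_j\circ p$, continued by constants. Property (1) is Lemma~\ref{lem:flat}. Properties (2) and (3) hold because $w_0=\chi$. Finally, $g_{B,j}$ is defined from $B$, $f_i$, $f_j$ and $p$ alone, so it is controlled by (FO).
\end{proof}

\section{The step \texorpdfstring{$P_n\to P_{n+1}$}{P(n) to P(n+1)}}\label{sec:step}

\subsection{Proof of Theorem \ref{thm:P}}
The statement $P_0$ is trivial. Assume $P_n$, and let $f_1,\dots,f_s:I^{n+1}\to[-1,1]$ have format $\cF$ and degree $D$.

Take $\Psi$ and $g_{B,j}$ from Proposition~\ref{prop:fiber}. After division by a constant $O_r(1)$, each $g_{B,j}$ satisfies the hypothesis of Proposition~\ref{prop:base}. Let $H$ be the union of all the resulting sets of functions, together with the indicator functions of the cells $\pi_n(B)$, $B\in\Psi$. It consists of $\pr(D,s)$ controlled functions on $I^n$. Applying $P_n$ to $H$, we get a cylindrical $r$-parametrization of $I^n$ by $\pr(D,s)$ controlled charts $\phi$, such that $h\circ\phi$ is an $r$-function for all $h\in H$.

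Let $\phi:C\to I^n$ be one of these charts. Because of the indicator functions, $\phi(C)$ lies in a single cell $X$ of $\pi_n(\Psi)$. For each $B\in\Psi$ with $\pi_n(B)=X$, define the controlled map
\[
\phi^B:C\times T_B\to I^{n+1},\qquad
\phi^B(t,y)=\bigl(\phi(t),\,g_{B,0}(\phi(t),y)\bigr).
\]
By Proposition~\ref{prop:fiber}(3), $f_j\circ\phi^B(t,y)=g_{B,j}(\phi(t),y)$. So by Proposition~\ref{prop:base}, the coordinates of $\phi^B$ and all the functions $f_j\circ\phi^B$ are $C^r$ with norm $O_{n,r}(1)$.

By Proposition~\ref{prop:fiber}(2), $\phi^B$ is cellular and its image is the cell $B\cap(\phi(C)\times I)$. For fixed $\phi$, these cells partition $\phi(C)\times I$, and their charts all have $\phi$ as their first $n$ coordinates. Hence the maps $\phi^B$ form a cylindrical parametrization of $I^{n+1}$ with $\pr(D,s)$ charts.

The coordinates of $\phi^B$ and the functions $f_j\circ\phi^B$ take values in $[-1,1]$. So Lemma~\ref{lem:subdiv} with $K=O_{n,r}(1)$ turns them into $r$-functions. The charts remain controlled, and their number is multiplied by $O_{n,r}(1)$. This proves $P_{n+1}$, and with it Theorems~\ref{thm:P} and~\ref{thm:main}. \qed

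\subsection{Families and forts}\label{sec:families}
The version with parameters, which is carried through the induction in \cite{NZ}, now follows by placing the parameters first.

\begin{cor}\label{cor:family}
Let $L$ be a positive integer, and let $f_1,\dots,f_s:I^k\times(0,L)^\ell\to[-L,L]$ have format $\cF$ and degree $D$. There are a cylindrical decomposition of $I^k$ into controlled cells $Q$ and, for each $Q$, a collection of continuous controlled maps $\phi:Q\times C_\phi\to(0,L)^\ell$, with $C_\phi$ basic cells and $\pr(D,s,L)$ maps in total, such that:
\begin{enumerate}
\item for each $\lambda\in Q$, the maps $\phi(\lambda,\cdot)$ form a cylindrical parametrization of $(0,L)^\ell$;
\item the functions $f_j(\lambda,\phi(\lambda,t))$ are continuous on $Q\times C_\phi$;
\item the derivatives in $t$ of orders $1,\dots,r$ of $\phi(\lambda,t)$ and of $f_j(\lambda,\phi(\lambda,t))$ exist, are continuous, and are bounded by $1$.
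\end{enumerate}
\end{cor}

\begin{proof}
Apply $P_{k+\ell}$ to the functions $f_j(\lambda,Lx)/L$, and then Lemma~\ref{lem:subdiv} with $K=r!\,L$. Each chart has the form $(\sigma(\tau),\psi(\tau,t))$, where $\sigma$ is a homeomorphism onto a cell $Q\subset I^k$ and depends only on $Q$. Put $\phi(\lambda,t)=L\,\psi(\sigma^{-1}(\lambda),t)$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:family} contains the statements $F_{\ell,k}$ and $S_{\ell,k}$ of \cite[Section 3.7]{NZ}, with constants depending on $r$ as in Theorem~\ref{thm:main}. A fort with $N$ cells is a union of $N$ integer translates of basic cells inside $(0,N)^\ell$. A morphism onto it is a cylindrical parametrization compatible with these cells, with the domains of the charts stacked in the order of their images.

For $F_{\ell,k}$, take $L=N$ and apply the corollary to the given functions, extended by zero, and to the indicator functions of the cells of the fort. Keep the charts whose images lie in the fort. By continuity, neither the order of the images nor the cell of the fort containing a given image depends on $\lambda\in Q$. This is the combinatorial equivalence required in \cite{NZ}. For $S_{\ell,k}$, take as functions the coordinates of the given morphisms on each cell. They are bounded by $N$, since the target fort has at most $N$ cells.
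\end{rem}

\end{document}
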